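\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{document}
\setlength{\baselineskip}{1.5em}

\begin{center}
{\bfseries Short Proofs of Acyclicity for Complexes of Words}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bfseries Abstract}\\
We give a short proof of Kerz's vanishing theorem for the complex of words in general position,
in its full range. The complex is a retract of a complex of pairs of words, in which no analysis
of individual words is needed. For injective words we obtain Farmer's sharper range without
induction, from one explicit chain map homotopic to the identity.

\vspace{0.4cm}

\noindent\textbf{1. Injective words and Nakaoka stability}

\vspace{0.3cm}

For a set $X$ let $F(X)$ be the free associative ring on $X$. Its basis consists of the words in
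the alphabet $X$, including the empty word $1$, and it is graded by the length $|w|$ of a word.
The differential
\[
d(x_1\cdots x_n)=\sum_{j=1}^n(-1)^{j+1}\,x_1\cdots x_{j-1}\,x_{j+1}\cdots x_n
\]
satisfies the Leibniz rule $d(st)=(ds)\,t+(-1)^{|s|}s\,dt$. The words in $\{1,\ldots,n\}$ without
repeated letters span a subcomplex $C(n)$, the complex of injective words.

Our three theorems are numbered as in Kerz's paper [11]. The main one is Theorem 3, whose proof
needs nothing from this section except the notation above.

\begin{theo}[Farmer {[5]}]
$H_m(C(n))=0$ for $m\ne n$.
\end{theo}

Later proofs use shellability [3], the stepwise removal of a letter from a cycle [11], topology
[12], or a filtration by the position of a letter [6]. All of these are inductive. Closest to the
proof below is that of Hanlon and Hersh [7], who obtain the result in characteristic zero by
showing, with representation theory, that the Laplacian is positive definite below degree $n$.
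We start from the familiar homotopy that prefixes a letter, extend it by zero, and compose the
resulting chain maps.

\vspace{0.3cm}

\noindent Proof of Theorem 1.
For a letter $x$ and an injective word $w$ put $h_x(w)=xw$ if $x$ does not occur in $w$, and
$h_x(w)=0$ otherwise. The chain map $T_x=\mathrm{id}-dh_x-h_xd$ of $C(n)$ is homotopic to the
identity, and
\[
T_x(w)=\begin{cases}
0 & \text{if $x$ does not occur in $w$,}\\
uxv-(-1)^{|u|}\,xuv & \text{if $w=uxv$.}
\end{cases}
\]
So $T_x$ sends each word to a combination of its rearrangements, and it kills the words without
$x$. Hence $T_1T_2\cdots T_n$ kills every word that omits a letter. This map induces the identity
on homology and is zero in all degrees $m\ne n$.
\hfill $\Box$

\vspace{0.3cm}

Stability for the symmetric groups $\Sigma_n$ follows by Quillen's method. This deduction is not
new. We include it for completeness, following Kerz [11] and, for the estimates, Gan [6].

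\begin{theo}[Nakaoka]
The inclusion induces an isomorphism $H_m(\Sigma_{n-1})\to H_m(\Sigma_n)$ whenever $2m<n$.
\end{theo}

\noindent Proof.
We use induction on $m$, the case $m=0$ being clear. Let $m\ge 1$ and $n\ge 2m+1$. By Theorem 1
the hyperhomology $H_*(\Sigma_n,C(n))$ is zero below degree $n$, in particular in degrees $m$ and
$m+1$. It is the limit of a spectral sequence [4, VII.5] with
\[
E^1_{p,q}=H_q(\Sigma_n,C_p(n))=H_q(\Sigma_{n-p}),\qquad 0\le p\le n .
\]
The second equality is Shapiro's lemma, since the injective words of length $p$ form the orbit of
$w_p=(n-p+1,\ldots,n)$, whose stabilizer is $\Sigma_{n-p}$. Each face of $w_p$ is carried to
$w_{p-1}$ by a permutation centralizing $\Sigma_{n-p}$, so all $p$ face maps induce the natural map
$H_q(\Sigma_{n-p})\to H_q(\Sigma_{n-p+1})$. Thus $d^1$ is this map for odd $p$ and zero for even $p$.

Suppose $q<m$ and $p+2q\le 2m+1$. For odd $p$ we have $2q<n-p+1$, so by induction the differential
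leaving $E^1_{p,q}$ is bijective. For even $p$ we have $2q<n-p$, so the one arriving there is
bijective. In both cases $E^2_{p,q}=0$. This covers the sources $(r,m-r+1)$ and $(r+1,m-r+1)$ of
the differentials $d^r$, $r\ge 2$, that end at $(0,m)$ and $(1,m)$. Therefore
$E^2_{0,m}=E^\infty_{0,m}=0$ and $E^2_{1,m}=E^\infty_{1,m}=0$. These two groups are the cokernel and
the kernel of $H_m(\Sigma_{n-1})\to H_m(\Sigma_n)$.
\hfill $\Box$

\vspace{0.4cm}

\noindent\textbf{2. General position}

\vspace{0.3cm}

Now let $X$ be any nonempty set. The following definitions are those of [11], with sequences
written as words.

\begin{defi}
A general position relation on $X$ is a relation $G(u;v)$ between words which always holds for
$u=1$ and which satisfies, for all words $u,v,w$:
\begin{enumerate}
\item $G(u;v)$ is unaffected by permuting the letters of $u$ or the letters of $v$.
\item $G(uv;w)$ implies $G(u;vw)$, and $G(u;vw)$ implies $G(u;w)$.
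\item $G(u;vw)$ and $G(v;w)$ together imply $G(uv;w)$.
\end{enumerate}
\end{defi}

\begin{defi}
For a word $a$ let $W(a)\subset F(X)$ be the span of the words $u$ with $G(u;a)$. Let $|G|$ be the
least length of a word $a$ such that no letter $x$ satisfies $G(x;a)$, and let $|G|=\infty$ if
there is no such word.
\end{defi}

In [11] the group $W(a)$ is called $F_G(X;a)$.

\vspace{0.3cm}

\noindent{\bfseries Examples}
\begin{enumerate}
\item Let $X$ be a vector space. Let $G(u;v)$ mean that no linear relation involving at most
$\dim X$ entries of $uv$ involves an entry of $u$. Then $W(1)$ is the complex of vectors in general
position considered in [11].
\item Let $X$ consist of $n$ disjoint pairs of letters. Let $G(u;v)$ mean that no letter of $u$ has
its partner in $uv$. Then $|G|=2n$. Up to a shift by one, $W(1)$ is the augmented ordered chain
complex of a join of $n$ copies of $S^0$, so $H_n(W(1))=\mathbb{Z}$. This standard example
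(cf.~[1]) shows that the inequality in Theorem 3 has to be strict.
\end{enumerate}

The axioms enter only through the next lemma.

\begin{lemma}
$W(a)$ is a subcomplex of $F(X)$ containing $1$. Moreover:\\
(a) $W(b)\subset W(a)$ if $a$ arises from $b$ by deleting letters.\\
(b) $W(ta)\,t\subset W(a)$ for every word $t\in W(a)$.
\end{lemma}

\noindent Proof.
Suppose $G(u;a)$, and let $u'$ arise from $u$ by deleting a letter $y$. Then $G(u'y;a)$ by (i), so
$G(u';ya)$ and $G(u';a)$ by (ii). Hence $W(a)$ is a subcomplex, and it contains $1$ by definition.
Part (a) follows from (i) and the second half of (ii). Part (b) is (iii).
\hfill $\Box$

\begin{theo}[Kerz {[11]}]
Let $G$ be a general position relation on $X$ and let $a$ be any word. Then $H_m(W(a))=0$ whenever
$2m+|a|<|G|$, that is, for $m\le(|G|-|a|-1)/2$.
\end{theo}

\noindent Proof.
We use induction on $m\ge 0$, for all $a$ at once. As $|a|<|G|$, there is a letter $x\in W(a)$. Put
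\[
D=\bigoplus_{t}\,W(txa)\otimes t,\qquad d(s\otimes t)=ds\otimes t+(-1)^{|s|}s\otimes dt ,
\]
where $t$ runs over the words in $W(a)$. By Lemma 1 and the Leibniz rule, $D$ is a subcomplex of
$F(X)\otimes F(X)$ and $\mu(s\otimes t)=st$ is a chain map $D\to W(a)$.

Let $c\in W(a)$ be a cycle of degree $m$. Then $1\otimes c$ is a cycle of $D$. Choose a cycle
$z=\sum_{|t|\le p}s_t\otimes t$ homologous to it in $D$, with $p\ge 0$ as small as possible.
For $|t|=p$ the $t$-component of $dz=0$ reads $ds_t=0$, so $s_t$ is a cycle of degree $m-p$ in
$W(txa)$. If $p\ge 1$, then
\[
2(m-p)+|txa|=2m+|a|+1-p<|G| ,
\]
so by induction $s_t=dr_t$ with $r_t\in W(txa)$. Subtracting $d\big(\sum_{|t|=p}r_t\otimes t\big)$
from $z$ would then lower $p$. Hence $p=0$, and $z=s\otimes 1$ for a cycle $s\in W(xa)$.

Applying $\mu$, we find that $c$ is homologous to $s$ in $W(a)$. Finally $s=(-1)^m d(sx)$, and
$sx\in W(a)$ by Lemma 1(b).
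\hfill $\Box$

\vspace{0.3cm}

The auxiliary letter $x$, the filling of initial segments by induction and the count of lengths
are taken from Kerz. His argument runs inside $W(a)$, where a product $st$ does not record where
$s$ ends. He recovers this place from an index $I(c)$, which measures how long an initial segment
is in general position to $x$, $a$ and the remaining letters. He must then follow the index under
$d$, prove a lemma to see that the initial segments form cycles, and treat the cases $m=1$ and
$I(c)=0$ separately. Rewriting that argument as a filtration of $W(a)$, as Gan [6] does for
injective words, would still require the index. The new step here is to pass to $D$, of which
$W(a)$ is a retract by way of $c\mapsto 1\otimes c$ and $\mu$. In $D$ the cut is part of the data,
so the index, the lemma about it and the case distinctions all disappear. The tools themselves are
classical: cutting a simplex in two underlies Illusie's d\'ecalage [9], and lowering $p$ is the
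usual staircase argument in a double complex.

Theorem 3 has a counterpart for simplicial complexes: if every subcomplex on at most $2m$ vertices
lies in the star of a vertex, then the complex is $(m-1)$-connected. See Kahle [10] for clique
complexes, and [8], [2] for general versions. The proofs there also use induction, but in addition
they need a cover by stars, the nerve theorem and the connectivity of the nerve. None of these is
used above.

\vspace{0.4cm}

\noindent{\bfseries References}

\vspace{0.2cm}

[1] Barmak, Jonathan A.
\textsl{Connectivity of ample, conic and random simplicial complexes.}
arXiv:2103.03952.

[2] Barmak, Jonathan A.; Farber, Michael
\textsl{Topology of medial regime random simplicial complexes.}
arXiv:2608.07969.

[3] Bj\"orner, Anders; Wachs, Michelle
\textsl{On lexicographically shellable posets.}
Trans. Amer. Math. Soc. 277 (1983), 323--341.

[4] Brown, Kenneth S.
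\textsl{Cohomology of groups.}
Graduate Texts in Mathematics 87, Springer, 1982.

[5] Farmer, Frank D.
\textsl{Cellular homology for posets.}
Math. Japon. 23 (1978/79), 607--613.

[6] Gan, Wee Liang
\textsl{Complex of injective words revisited.}
arXiv:1608.04496.

[7] Hanlon, Phil; Hersh, Patricia
\textsl{A Hodge decomposition for the complex of injective words.}
Pacific J. Math. 214 (2004), 109--125.

[8] Holmsen, Andreas; Mart\'inez-Sandoval, Leonardo; Montejano, Luis
\textsl{A geometric Hall-type theorem.}
arXiv:1412.6639.

[9] Illusie, Luc
\textsl{Complexe cotangent et d\'eformations II.}
Lecture Notes in Math. 283, Springer, 1972.

[10] Kahle, Matthew
\textsl{Topology of random clique complexes.}
Discrete Math. 309 (2009), 1658--1671.

[11] Kerz, Moritz C.
\textsl{The complex of words and Nakaoka stability.}
arXiv:math/0410261.

[12] Randal-Williams, Oscar
\textsl{Homological stability for unordered configuration spaces.}
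Q. J. Math. 64 (2013), 303--326.

[13] Nakaoka, Minoru
\textsl{Decomposition theorem for homology groups of symmetric groups.}
Ann. of Math. (2) 71 (1960), 16--42. (Theorem 2 is Corollary 6.7 there.)

\end{document}
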